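\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\n}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ea}{\mathsf a}
\newcommand{\ee}{\mathsf e}
\newcommand{\EA}{\mathsf A}
\newcommand{\EE}{\mathsf E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Sharp bounds for spherical means over cyclic groups]
{Sharp strong and weak type bounds for noncommutative spherical means over cyclic groups}
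\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the best constants in the operator-valued spherical maximal inequality on $\Z_{m+1}^d$. For $p>1$, the best dimension-free constant is comparable to $(p/(p-1))^2$, uniformly in $m$. For scalar functions it is comparable to $p/(p-1)$. At the endpoint, the weak type $(1,1)$ constant lies between $c\sqrt{d/m}$ and $C(\sqrt{d/m}+\log^4(d+1))$, so it has exact order $\sqrt d$ for each fixed $m$. We give applications to Hamming balls and to automorphism actions on von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}

The Hardy--Littlewood maximal operator over Euclidean balls in $\R^d$ is bounded on $L_p$, $p>1$, with a constant independent of $d$. This theorem of Stein is proved in his paper with Str\"omberg \cite{SS}, together with a weak type $(1,1)$ bound $O(d)$. Both constants have recently become better understood. Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel \cite{CHMNW} showed that the $L_p$ norm tends to $p'=p/(p-1)$ as $d\to\infty$. The weak type bound was lowered to $O(\sqrt d\log d)$ by Spector and Stockdale \cite{SpSt}, and to $O(\log\log d)$ by Wang, Yu, Zhang, Zhang and Zhao \cite{WYZZZ}.

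We study the corresponding constants on $\Z_{m+1}^d$, $m\ge1$. Let $|u|$ be the number of nonzero coordinates of $u\in\Z_{m+1}^d$, and consider the spherical means
\[
T_kf(s)=\frac1{\binom dk m^k}\sum_{|u|=k}f(s-u),\qquad 0\le k\le d.
\]
For scalar functions and $m=1$, a dimension-free bound for $\max_k|T_kf|$ is due to Harrow, Kolla and Schulman \cite{HKS} for $p=2$ and to Krause \cite{K} for $p>1$. Greenblatt, Kolla and Krause \cite{GKK} treated every $m$, with a constant $C_{p,m}$. They also noted that, for fixed $m$, the weak type $(1,1)$ constant grows at least like $\sqrt d$. We know of no earlier upper bound of smaller order than the trivial one, $d+1$.

Now let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and put $\n=L_\infty(\Z_{m+1}^d)\overline\otimes\M$. Using the theory of Junge and Xu \cite{J,JX} and a noncommutative version of the Nevo--Stein method, Gao and Xu \cite[Theorem 1.1]{GX} proved that
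\begin{equation}\label{GX}
\|(T_kf)_k\|_{L_p(\n;\ell_\infty)}\le C_{p,m}\|f\|_p,\qquad p>1,
\end{equation}
with an unspecified constant independent of $d$. Our first result removes the dependence on $m$ and gives the optimal dependence on $p$. The maximal norms are recalled in Section 2.

\begin{thm}\label{strong}
There are absolute constants $c,C>0$ such that the following holds for all $1<p<\infty$ and $m\ge1$.
\begin{itemize}
\item[(i)] For all $d$, all $\M$ and all $f\in L_p(\n)$,
\[
\|(T_kf)_{0\le k\le d}\|_{L_p(\n;\ell_\infty)}\le C\Big(\frac p{p-1}\Big)^2\|f\|_p .
\]
If $\M$ is commutative, the exponent $2$ can be replaced by $1$.
\item[(ii)] Any constant in \eqref{GX} that is valid for all $d$ and all matrix algebras is at least $c(p/(p-1))^2$. Any constant that is valid for all $d$ and $\M=\C$ is at least $c\,p/(p-1)$.
\end{itemize}
\end{thm}

Our second result shows that the known lower bound at $p=1$ gives the true growth in the dimension.

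\begin{thm}\label{weak}
There are absolute constants $c,C>0$ such that, for all $m,d\ge1$, all $\M$ and all $f\in L_1(\n)$,
\[
\|(T_kf)_{0\le k\le d}\|_{\Lambda_{1,\infty}(\n;\ell_\infty)}
\le C\Big(\sqrt{\frac dm}+\log^4(d+1)\Big)\|f\|_1 .
\]
Already for $\M=\C$, the best constant is at least $c\sqrt{d/m}$. In particular, it is $O(\sqrt d)$ uniformly in $m$, and it has exact order $\sqrt d$ for each fixed $m$.
\end{thm}

\begin{remark}
To our knowledge, both theorems are new for scalar functions as well. The two bounds in Theorem \ref{weak} match whenever $m\le d/\log^8(d+1)$. For larger $m$, we do not know whether an unbounded logarithmic term is necessary.
\end{remark}

For Theorem \ref{strong}, we reduce to $m=1$ and write $T_k$ as an integral of noise operators with complex parameter. This gives a part dominated by ordinary noise operators, and an error whose norm is summable in $k$.

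For Theorem \ref{weak}, we regard the three-term recurrence for $T_kf$ as a damped wave equation with time variable $k$. Away from the mean radius $md/(m+1)$, the damping gives an energy estimate that depends only on $\|f\|_1$. Two Euclidean results guided this argument. Spector and Stockdale \cite{SpSt} derive their weak type bound for the heat semigroup from an $L_2$ estimate amounting to half a derivative in time. In \cite{WYZZZ}, the weak type constants for balls and for the heat semigroup are shown to be comparable, which suggests that radii far from the mean should contribute little. Our proof does not use the results of these two papers.

Section 2 contains preliminaries. Sections 3 and 4 prove Theorem \ref{strong}, and Sections 5 and 6 prove Theorem \ref{weak}. Section 7 treats Hamming balls and automorphism actions.

\section{Preliminaries}

The letters $c,C$, and the constants implicit in $\lesssim$ and $\simeq$, are absolute. The group carries its uniform probability measure, and $\varphi$ is the resulting trace on $\n$. The convolution operator with kernel $\mu$ is $f\mapsto\mu*f=\sum_u\mu(u)f(\cdot-u)$.

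\subsection{Maximal norms}
The norm of $(x_k)$ in $L_p(\n;\ell_\infty)$ is the infimum of $\|a\|_{2p}\sup_k\|y_k\|_\infty\|b\|_{2p}$ over all factorizations $x_k=ay_kb$. For positive $x_k$ it equals
\[
\inf\{\|a\|_p:\ x_k\le a\text{ for all }k\},
\]
and in the commutative case it is $\|\sup_k|x_k|\|_p$. These spaces form a complex interpolation scale in $p$; see \cite[Section 2]{JX}. We need Junge's Doob inequality \cite{J}, with the order of the constant obtained in \cite{JX} (see also \cite[Theorem 7.5]{HJX}).

\begin{thm}[\cite{J,JX}]\label{doob}
Let $(E_j)$ be a finite monotone sequence of trace-preserving conditional expectations on $\n$, and let $1<p\le2$. Then
\[
\|(E_jf)_j\|_{L_p(\n;\ell_\infty)}\le C(p')^2\|f\|_p.
\]
If $\n$ is commutative, the constant can be taken to be $p'$.
\end{thm}

\subsection{Weak bounds}
We say that a family of maps $(\Phi_k)$ has \emph{weak bound} $W$ if, for every $f\in L_1(\n)$ and $\lambda>0$, there is a projection $e\in\n$ with
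\[
\sup_k\|e\Phi_k(f)e\|_\infty\le\lambda,\qquad \varphi(1-e)\le W\|f\|_1/\lambda .
\]
This is the meaning of the inequality $\|(\Phi_kf)_k\|_{\Lambda_{1,\infty}(\n;\ell_\infty)}\le W\|f\|_1$.

\begin{remark}\label{red}
A single $L_1$-contraction has weak bound $1$. Weak bounds add when finitely many families are united, since we may intersect the projections.

For a finite family of convolutions with probability measures, it suffices, up to an absolute factor, to consider bounded positive $f$ and finite $\tau$. Indeed, we can write $f=\sum_{l=0}^3i^lf_l+f'$, where $\|f'\|_1$ is arbitrarily small, $\|f_l\|_1\le\|f\|_1$, and the $f_l$ are positive with values in a corner of $\M$ of finite trace. The trivial weak bound handles $f'$.
\end{remark}

\subsection{Noise operators}
On $\Z_2^d$, let $\mu_t(u)=t^{|u|}(1-t)^{d-|u|}$ for $0\le t\le1$. Let $S_i$ be translation by the $i$-th unit vector.

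\begin{lemma}\label{noise}
Let $m=1$, $1<p\le2$ and $f\in L_p^+(\n)$. There is $a\in L_p^+(\n)$ such that $\mu_t*f\le a$ for all $t\in[0,1]$ and $\|a\|_p\lesssim(p')^2\|f\|_p$. If $\M$ is commutative, one can take $\|a\|_p\lesssim p'\|f\|_p$.
\end{lemma}

\begin{proof}
The maps $(I+S_i)/2$ are commuting conditional expectations. For each ordering of the coordinates, Theorem \ref{doob} gives a majorant for their partial products applied to $f$. Let $a_0$ be the average of these majorants over all orderings. For each $j$, it dominates the average of $\prod_{i\in A}\frac{I+S_i}2f$ over $|A|=j$. If $t\le1/2$, then
\[
\mu_t*f=\prod_{i=1}^d\Big((1-2t)I+2t\,\frac{I+S_i}2\Big)f
\]
is a convex combination of these averages. Since $\mu_{1-t}*f=T_d(\mu_t*f)$, we can take $a=a_0+T_da_0$.
\end{proof}

\section{Comparison with the noise operators}

Throughout this section $m=1$. The first lemma is a two-point form of the sector estimate of Liskevich and Perelmuter \cite{LP}; for noncommutative semigroups see Kriegler \cite{Kr}. We prove the version that we need.

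\begin{lemma}\label{sector}
Let $q\ge2$ be an even integer and let $S$ be one of the $S_i$. If $z\ne0$ and $|\arg z|\le1/(3\sqrt q)$, then $\|I+zS\|_{L_q(\n)\to L_q(\n)}\le|1+z|$.
\end{lemma}

\begin{proof}
Write $q=2n$ and $x^\#=(x^*x)^{n-1}x^*$. By density, we may work with bounded elements whose supports have finite trace. For such $a,b$,
\[
\frac d{dt}\Big|_{t=0}\varphi\big(b(a+tb)^\#\big)=A+B,
\]
where
\begin{gather*}
A=\sum_{j=0}^{n-1}\alpha(j),\qquad \alpha(s)=\varphi\big(b|a|^{2s}b^*|a^*|^{2(n-1-s)}\big),\\
B=\sum_{j=0}^{n-2}\varphi\big(b|a|^{2j}a^*b|a|^{2(n-2-j)}a^*\big).
\end{gather*}
By the joint spectral theorem for left and right multiplication, $\alpha(s)$ is the integral of $\xi^{2s}\eta^{2(n-1-s)}$ against a positive measure on $[0,\infty)^2$. So $\alpha$ is nonnegative and convex on $[0,n-1]$.

Let $a=u|a|$ be the polar decomposition, $s=j+\frac12$ and $s'=n-1-s$. The $j$-th term of $B$ equals
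\[
\varphi\big((|a|^{s'}u^*b|a|^s)(|a|^su^*b|a|^{s'})\big),
\]
and has modulus at most $\sqrt{\alpha(s)\alpha(s')}\le\frac12(\alpha(s)+\alpha(s'))$. Using convexity twice, we get
\[
|B|\le\sum_{j=0}^{n-2}\alpha(j+\tfrac12)\le A-\frac{\alpha(0)+\alpha(n-1)}2\le\Big(1-\frac1n\Big)A .
\]
Put $\zeta=e^{\pm2i/\sqrt q}$. Then $\re\zeta\ge1-1/n$, and hence $\re\zeta(A+B)\ge0$.

Let $E=(I+S)/2$ and $K=I-E$. Take $b=x-Sx$ and integrate over $a$ in the segment from $Sx$ to $x$. This gives
\[
\re\,\zeta\varphi\big((Kx)x^\#\big)=\tfrac14\re\,\zeta\varphi\big((x-Sx)(x^\#-(Sx)^\#)\big)\ge0 .
\]
By H\"older's inequality, $\|x\|_q\le\|(I+\zeta K)x\|_q$. Thus $(I+\zeta K)^{-1}=E+(1+\zeta)^{-1}K$ is a contraction on $L_q(\n)$.

The set of $w\in\C$ for which $E+wK$ is a contraction is convex and contains $1$. It is invariant under $w\mapsto-w$, because $S=E-K$. We have just shown that it contains $\frac12\pm\frac i2\tan(1/\sqrt q)$. It therefore contains the rhombus $|\re w|+2\sqrt q\,|\im w|\le1$. Finally,
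\[
\frac{I+zS}{1+z}=E+wK,\qquad w=\frac{1-|z|^2-2i\im z}{1+|z|^2+2\re z},
\]
and this $w$ lies in the rhombus because $2\sqrt q\,|\im z|\le\re z$.
\end{proof}

\begin{prop}\label{decomp}
Let $q=2\cdot4^n$ with $n\ge0$ an integer, and let $1\le k\le d/2$. Then $T_k=P_k+R_k$, where $P_k$ and $R_k$ are convolutions with scalar kernels such that
\begin{itemize}
\item[(i)] the kernel of $P_k$ has modulus at most $C(\mu_{t_+}+\mu_{t_-})$ for some $t_\pm\in[0,1]$;
\item[(ii)] $\|R_k\|_{L_p(\n)\to L_p(\n)}\le C(q/k)^2$ for $q'\le p\le q$.
\end{itemize}
\end{prop}

\begin{proof}
A convolution on $\Z_2^d$ is its own transpose. By duality and interpolation, it is enough to prove (ii) for $p=q$. Put $t=k/d$, $\beta_l=\binom dl t^l(1-t)^{d-l}$, and
\[
G(\theta)=\prod_{l=1}^d\big((1-t)I+te^{i\theta}S_l\big)=\sum_{l=0}^d\beta_le^{il\theta}T_l,
\qquad g(\theta)=(1-t+te^{i\theta})^d .
\]
The largest of the $\beta_l$ is $\beta_k$, so $\beta_k\gtrsim k^{-1/2}$ by Chebyshev's inequality. Also,
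\begin{equation}\label{gauss}
|g(\theta)|=\big(1-4t(1-t)\sin^2\tfrac\theta2\big)^{d/2}\le e^{-dt\theta^2/10}=e^{-k\theta^2/10},\qquad|\theta|\le\pi .
\end{equation}
If $U$ denotes multiplication by $(-1)^{|s|}$, then $G(\theta+\pi)=UG(\theta)U$. Hence the operator norms of $G$ are $\pi$-periodic.

Set $q_j=2\cdot4^j$ and $\theta_j=2^{-j}/20$. The function $\Phi=G/g$ is holomorphic for $|\re\zeta|<\pi$, and Lemma \ref{sector} gives
\begin{equation}\label{disc}
\|\Phi(\zeta)\|_{q_j\to q_j}\le1\qquad(\zeta\in\C,\ |\zeta|\le4\theta_j).
\end{equation}

\emph{Step 1: large angles.} Let $\chi_j$ be the even, $\pi$-periodic function that equals $1$ on $[0,\theta_j]$, vanishes on $[2\theta_j,\pi/2]$, and is linear in between. It is twice one triangle function minus another, so $\sum_l|\widehat\chi_j(l)|\le3$. Define
\[
H_j=\frac1{2\pi\beta_k}\int_{-\pi}^\pi(1-\chi_j(\theta))G(\theta)e^{-ik\theta}\,d\theta
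=T_k-\sum_l\frac{\beta_l}{\beta_k}\widehat\chi_j(k-l)T_l .
\]
Then $\|H_j\|_{\infty\to\infty}\le4$. By \eqref{gauss} and \eqref{disc},
\[
\|H_{j+1}-H_j\|_{q_j\to q_j}\lesssim\sqrt k\int_{\theta_j/2}^{2\theta_j}e^{-k\theta^2/10}\,d\theta\lesssim e^{-k\theta_j^2/80}.
\]
Put $y_j=e^{k\theta_j^2/80}\|H_j\|_{q_j\to q_j}$. Since $q_{j+1}=4q_j$ and $\theta_{j+1}^2=\theta_j^2/4$, interpolating $H_{j+1}$ between $L_{q_j}$ and $L_\infty$ yields
\[
y_{j+1}\le4^{3/4}(y_j+C)^{1/4}.
\]
The $S_l$ are self-adjoint unitaries on $L_2$, so $\|G(\theta)\|_{2\to2}\le|g(\theta)|$ for $|\theta|\le\pi/2$. This gives $y_0\lesssim1$. The recursion then gives $\sup_jy_j\lesssim1$. In particular,
\begin{equation}\label{high}
\|H_n\|_{q\to q}\lesssim e^{-ck/q}\lesssim(q/k)^2 .
\end{equation}

\emph{Step 2: small angles.} We have $T_k-H_n=V+(-1)^kUVU$, where
\[
V=\frac1{2\pi\beta_k}\int_{-2\theta_n}^{2\theta_n}\chi_n(\theta)g(\theta)\Phi(\theta)e^{-ik\theta}\,d\theta .
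\]
Let $V_0$ be the same integral with $\Phi(\theta)$ replaced by its Taylor polynomial $\sum_{l=0}^3\Phi_l\theta^l$. By \eqref{disc} and Cauchy's estimates, the Taylor remainder has norm $\lesssim q^2\theta^4$ on $L_q$. Hence
\begin{equation}\label{low}
\|V-V_0\|_{q\to q}\lesssim\sqrt k\int_\R q^2\theta^4e^{-k\theta^2/10}\,d\theta\lesssim(q/k)^2 .
\end{equation}
Set $P_k=V_0+(-1)^kUV_0U$. Then (ii) follows from \eqref{high} and \eqref{low}.

To prove (i), note that $g(\zeta)e^{-ik\zeta}=(1+O(t|\zeta|^2))^d$ for $|\zeta|\le1$. Its modulus therefore lies in $[\frac12,2]$ when $|\zeta|\le r:=c/\sqrt k$. The kernel of $\Phi(\zeta)$ is
\[
\frac{\mu_t(u)e^{i\zeta(|u|-k)}}{g(\zeta)e^{-ik\zeta}} .
\]
For $\zeta=\mp ir$ it equals $\mu_{t_\pm}$ for some $t_\pm\in(0,1)$. For $|\zeta|\le r$ its modulus is at most $4(\mu_{t_+}+\mu_{t_-})$. By Cauchy's estimates, the kernel of $\Phi_l$ has modulus at most $4r^{-l}(\mu_{t_+}+\mu_{t_-})$. Since $\sqrt k\int_\R|\theta/r|^le^{-k\theta^2/10}d\theta\lesssim1$ for $l\le3$, the kernel of $V_0$ satisfies the bound in (i). Conjugation by $U$ changes only the signs of a kernel, so the same holds for $P_k$.
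\end{proof}

\section{Proof of Theorem \ref{strong}}

\begin{proof}[Proof of Theorem \ref{strong} (i)]
We may assume $f\ge0$. We may also assume $p\le2$, since the remaining range follows by interpolation between $p=2$ and $p=\infty$.

First let $m=1$. Choose $q=2\cdot4^n$ with $p'\le q<4p'$, and take $a$ from Lemma \ref{noise}. Taking self-adjoint parts in Proposition \ref{decomp}, we get for all $k\le d/2$
\[
T_kf\le a':=Ca+\sum_{j\le\min(q,d/2)}T_jf+\sum_{q<j\le d/2}|\re(R_jf)| .
\]
Both sums have $L_p$-norm $\lesssim q\|f\|_p$. Since $T_{d-k}=T_dT_k$, the element $a'+T_da'$ dominates every $T_kf$ and has the required norm.

Now let $m$ be arbitrary. Choose $(x,y)$ uniformly among the pairs in $\Z_{m+1}^d$ that differ in every coordinate. Define $\iota:\Z_2^d\to\Z_{m+1}^d$ by $\iota(\omega)_i=x_i$ if $\omega_i=0$, and $\iota(\omega)_i=y_i$ otherwise. Write $T_k^{(1)}$ for the spherical means on $\Z_2^d$, and let $a_\iota$ be the majorant of $(T^{(1)}_k(f\circ\iota))_k$ found above.

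Let $\omega\in\Z_2^d$ be uniform and independent of $(x,y)$. Then $\iota(\omega)$ is uniform. Given $\iota(\omega)=s$, the image of the vertex opposite to $\omega$ is uniform among the points differing from $s$ in every coordinate. Therefore
\[
T_kf(s)=\E\big[T_k^{(1)}(f\circ\iota)(\omega)\,\big|\,\iota(\omega)=s\big]
\le\E\big[a_\iota(\omega)\,\big|\,\iota(\omega)=s\big]=:\tilde a(s).
\]
By Jensen's inequality, $\|\tilde a\|_p^p\le\E\|a_\iota\|_p^p$. Also $\E\|f\circ\iota\|_p^p=\|f\|_p^p$. So the constant obtained for $m=1$ works for every $m$.
\end{proof}

For the lower bounds, we approximate a filtration by spherical means. Approximations of this kind are used for ergodic averages in \cite{JX} and for semigroups in \cite{CHMNW}. The matrix example rests on triangular truncation, as does the proof in \cite{JX05} that Theorem \ref{doob} has the optimal order.

\begin{proof}[Proof of Theorem \ref{strong} (ii)]
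The constants are at least $1$, so we may assume $p\le2$. On a character whose frequency has $s$ nonzero coordinates, $T_k$ acts as multiplication by
\[
K_k(s)=\E\,(-1/m)^{|A\cap\{1,\dots,s\}|},
\]
where $A$ is a uniform $k$-subset of $\{1,\dots,d\}$. For $k,s\le d/2$ we have
\begin{equation}\label{kraw}
|1-K_k(s)|\le2ks/d,\qquad|K_k(s)|\le e^{-cks/d}.
\end{equation}
The first estimate is a union bound. For $m=1$, the second is \cite[Lemma 2.2]{HKS}. For $m\ge2$, Maclaurin's inequality gives $|K_k(s)|\le(1-s/(2d))^k$.

Fix $n$ and let $R$ be a large integer. Put $d=R^{2n+2}$ and $k_j=R^{2n+1-2j}$ for $0\le j\le n$. Choose disjoint sets of coordinates of sizes $R^2,R^4,\dots,R^{2n}$, and let $y_i$ be the sum of the coordinates in the $i$-th set. The homomorphism $y=(y_1,\dots,y_n):\Z_{m+1}^d\to\Z_{m+1}^n$ preserves measure. Let $E_j$ be the conditional expectation on $\Z_{m+1}^n$ given the first $j$ coordinates.

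A character of $\Z_{m+1}^n$ whose last nonzero frequency has index $i$ pulls back to a character with $R^{2i}\le s\le2R^{2i}$. Then $k_js/d\simeq R^{2(i-j)-1}$. By \eqref{kraw}, every matrix-valued $F$ on $\Z_{m+1}^n$ satisfies
\[
\|T_{k_j}(F\circ y)-(E_jF)\circ y\|_\infty\longrightarrow0\qquad(R\to\infty).
\]
It therefore suffices to bound from below the majorants of $(E_jF)\circ y$, $0\le j\le n$.

In the scalar case, choose $\Omega\subset\Z_{m+1}$ of density $\vartheta\in[\frac13,\frac12]$ and let $F=1_{\Omega^n}$. On the set where $y_1,\dots,y_j\in\Omega$ and $y_{j+1}\notin\Omega$, we have $E_jF=\vartheta^{n-j}$. Thus
\[
\frac{\|\max_jE_jF\|_p^p}{\|F\|_p^p}\ge\frac12\sum_{l=1}^n\vartheta^{l(p-1)}\gtrsim\frac1{p-1}
\]
for large $n$. Since $(p-1)^{-1/p}\simeq p'$, the scalar assertion follows.

In the matrix case, use the usual trace on $M_n(\C)$. Let
\[
\xi(y)=n^{-1/2}\big(e^{2\pi iy_l/(m+1)}\big)_{l=1}^n,\qquad F=\xi\xi^* ,
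\]
so that $\|F\|_p=1$. Let $\xi_j$ be $\xi$ with its last $n-j$ entries replaced by zero. Then $E_jF=\xi_j\xi_j^*+\frac1n\sum_{l>j}e_{ll}$.

Fix $y$ and suppose that $a\ge E_jF(y)$ for all $j$. Then $\xi_j=a^{1/2}v_j$ with $\|v_j\|\le1$. So the matrix $\Xi$ with columns $\xi_1,\dots,\xi_n$ satisfies $\|\Xi\|_1\le(n\tr a)^{1/2}$. Up to a diagonal unitary, $\sqrt n\,\Xi$ is the upper triangular matrix of ones. Pair it with the Hilbert matrix $(1/(j-l))_{j\ne l}$, whose operator norm is at most $\pi$. We obtain
\[
\pi\sqrt n\,\|\Xi\|_1\ge\sum_{s=1}^{n-1}\frac{n-s}s\ge n(\log n-1).
\]
With $n=\lceil e^{2p'}\rceil$, it follows that
\[
\|a\|_p\ge n^{-1/p'}\tr a\ge\pi^{-2}n^{-1/p'}(\log n-1)^2\gtrsim(p')^2 .
\]
This holds at every point $y$, which proves the assertion.
\end{proof}

\section{Energy estimates for smoothed spherical means}

In this section $m$ is arbitrary, $\tau$ is finite, and $f\in\n$ is positive.

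\subsection{The recurrence}
Write $x^u=x(\cdot+u)$, $\nabla_ux=x^u-x$, and
\[
\LL=d(I-T_1)=-\frac1m\sum_{|u|=1}\nabla_u .
\]
Summation by parts gives
\begin{equation}\label{dir}
\varphi(y\,\LL x)=\frac1{2m}\sum_{|u|=1}\varphi(\nabla_uy\,\nabla_ux).
\end{equation}
Put $D=d/(m+1)$ and $k_*=d-D$. For all $k\in\Z$ set
\[
b_k=d-k,\qquad c_k=\frac km,\qquad v_k=b_k-c_k=\frac{m+1}m(k_*-k).
\]
Adding a random vector of weight one to a vector of weight $j$ raises the weight with probability $b_j/d$ and lowers it with probability $c_j/d$. Hence
\begin{equation}\label{rec}
b_j(T_{j+1}-T_j)+c_j(T_{j-1}-T_j)+\LL T_j=0,\qquad0\le j\le d .
\end{equation}
The undefined terms do not occur, since $b_d=c_0=0$.

We study radii at distance about $N>0$ from $k_*$. Let $0<\kappa\le\frac14$ be a small absolute constant, to be fixed in Proposition \ref{energy}. Until then, no implicit constant depends on $\kappa$. Put
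\begin{equation}\label{par}
B=D+N,\qquad\eps=\frac{\kappa N}B,\qquad\text{and assume that }\ \eps N\ge25 .
\end{equation}
Then $\eps\le\frac14$, $N\ge100$ and $\eps B\le N\le B\le N^2$. On
\[
\mathcal I=\{k\in\Z:|k-k_*|\le8N\}
\]
we have $|b_k|+|c_k|\lesssim B$ and $|v_k|\lesssim N$.

\subsection{Smoothing in the radius}
We need a kernel that is positive, slowly varying and band-limited. Take
\[
\rho(y)=\Big(\frac{\cosh1-\cos y}{1+y^2}\Big)^2,\qquad\nu(s)=\eps\rho(\eps s).
\]
On $\R$ we have $\rho(y)\simeq(1+|y|)^{-4}$ and $|\rho'|\lesssim\rho$. The function $\rho$ is entire of exponential type $2$, so its Fourier transform is supported in $[-2,2]$. For $k\in\Z$ define
\[
x_k=\sum_{j=0}^d\nu(k-j)T_jf,\qquad\delta_k=x_{k+1}-x_k,\qquad\eta_k=\delta_k-\delta_{k-1},
\]
and
\begin{equation}\label{eq}
r_k=b_k\delta_k-c_k\delta_{k-1}+\LL x_k=v_k\delta_k+c_k\eta_k+\LL x_k .
\end{equation}

\begin{lemma}\label{smooth}
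For all $k,s\in\Z$ the following hold.
\begin{itemize}
\item[(i)] $x_{k+s}\le e^{C\eps|s|}x_k$ and $x_{k+s}\le C(1+\eps|s|)^4x_k$.
\item[(ii)] $\eta_k=\sum_l\gamma(l)\delta_{k-l}$ for a scalar sequence with $|\gamma(l)|\lesssim\eps^2(1+\eps|l|)^{-12}$.
\item[(iii)] $\|x_k\|_1\lesssim\|f\|_1$, $\|\delta_k\|_1\lesssim\eps\|f\|_1$ and $\|\eta_k\|_1\lesssim\eps^2\|f\|_1$.
\item[(iv)] $\sum_{j\in\mathcal I}\|r_j\|_1\lesssim N\|f\|_1$ and $\sum_{j\in\mathcal I}\|\LL x_j\|_1\lesssim\eps N^2\|f\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the same inequalities for $\nu$, since $T_jf\ge0$.

By Poisson summation, $\sum_s\nu(s)e^{-is\theta}$ vanishes for $2\eps\le|\theta|\le\pi$. Fix a smooth $\chi$ that equals $1$ on $[-2,2]$ and is supported in $[-4,4]$. Let $\gamma$ have Fourier series $(1-e^{-i\theta})\chi(\theta/\eps)$ on $[-\pi,\pi]$. Integration by parts gives the stated decay of $\gamma$, and $\nu(s)-\nu(s-1)=(\gamma*\nu)(s)$. This proves (ii). Part (iii) follows from $\sum_s\nu(s)\lesssim1$, from $|\nu(s+1)-\nu(s)|\lesssim\eps\nu(s)$, and from (ii).

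For (iv), let $\psi(s)=s\nu(s)$. Its supremum norm and total variation are $\lesssim1$. By \eqref{rec},
\begin{align*}
r_k={}&\sum_{j=0}^d\Big(\psi(j-k-1)-\psi(j-k)+\frac{\psi(j-k)-\psi(j-k+1)}m\Big)T_jf\\
&+b_{-1}\nu(k+1)T_0f+c_{d+1}\nu(d+1-k)T_df .
\end{align*}
The first line has $L_1$-norm $\lesssim\|f\|_1$. For $k\in\mathcal I$,
\begin{align*}
b_{-1}&\le2(k_*+1)\le2|k+1|+16N,\\
c_{d+1}&\le2(d+1-k_*)\le2|d+1-k|+16N .
\end{align*}
Since $|\psi|\lesssim1$ and $\sum_s\nu(s)\lesssim1$, the coefficients in the second line have sum $\lesssim N$ over $k\in\mathcal I$. This proves the first estimate in (iv). The second follows from it, from (iii) and from \eqref{eq}.
\end{proof}

\subsection{The energy estimate}
Let $Y_k=(1+x_k)^{-1}$, so that $0\le Y_k\le1$. For positive $Y,Y'$, the Hermitian form $\varphi(Yy^*Y'z)$ in $(y,z)$ is positive semidefinite. Its value at $y=z$ increases with each of $Y$ and $Y'$. We use this together with Lemma \ref{smooth} (i), which implies
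\begin{equation}\label{harn}
Y_k\le e^{C\eps|s|}Y_{k+s},\qquad Y_k\le C(1+\eps|s|)^4Y_{k+s}.
\end{equation}
Define
\[
\|z\|_{(k)}^2=\varphi(Y_kz^*Y_kz),\qquad
Q_k(y,z)=\frac1{2m}\sum_{|u|=1}\varphi\big(Y_k(\nabla_uy)^*\,Y_k^u\,\nabla_uz\big).
\]
The radial and spatial energies are
\[
\ea_k=\|\delta_k\|_{(k)}^2,\qquad\ee_k=Q_k(x_k,x_k).
\]
Since $\nabla_uY_j=-Y_j(\nabla_ux_j)Y_j^u$, formula \eqref{dir} gives
\begin{equation}\label{Q}
Q_j(x_j,x_k)=-\varphi(Y_j\LL x_k)\in\R .
\end{equation}

Fix a sign $\sigma=\pm1$ and let
\[
\mathcal J=\{k\in\Z:\ N/4\le\sigma(k-k_*)\le6N\}.
\]

\begin{prop}\label{energy}
If the absolute constant $\kappa$ is small enough, then
\[
\sum_{k\in\mathcal J}\ea_k\lesssim\eps\|f\|_1,\qquad\sum_{k\in\mathcal J}\ee_k\lesssim N\|f\|_1 .
\]
\end{prop}

\begin{proof}
Fix a smooth $w:\R\to[0,1]$ that equals $1$ on $[\frac14,6]$ and is supported in $[\frac18,7]$. Put
\[
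w_k=w(\sigma(k-k_*)/N),\qquad\EA=\sum_kw_k\ea_k,\qquad\EE=\sum_kw_k\ee_k .
\]
We bound $\EE$ in terms of $\EA$, and then $\EA$ in terms of $\EE$.

\emph{Step 1: second differences.} By Lemma \ref{smooth} (i) and (iii), $Y_k^{1/2}\delta_kY_k^{1/2}$ has operator norm $\lesssim\eps$ and $L_1$-norm $\lesssim\eps\|f\|_1$. Hence $\ea_k\lesssim\eps^2\|f\|_1$ for every $k$. As $\sum_k|w_{k+s}-w_k|\lesssim|s|$, we obtain
\begin{equation}\label{shift}
\sum_kw_k\ea_{k-s}\le\EA+C|s|\eps^2\|f\|_1 .
\end{equation}
Lemma \ref{smooth} (ii) and \eqref{harn} give $\|\eta_k\|_{(k)}\lesssim\eps^2\sum_s(1+\eps|s|)^{-8}\ea_{k-s}^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{shift},
\begin{equation}\label{bern}
\sum_kw_k\|\eta_k\|_{(k)}^2\lesssim\eps^2(\EA+\eps\|f\|_1).
\end{equation}

\emph{Step 2: spatial energy.} Let $\Theta_k=\varphi(\log(1+x_k))$, so that $0\le\Theta_k\lesssim\|f\|_1$. Concavity of $x\mapsto\varphi(\log(1+x))$ gives
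\[
\varphi(Y_{k+1}\delta_k)\le\Theta_{k+1}-\Theta_k\le\varphi(Y_k\delta_k).
\]
The outer terms differ by $\varphi(Y_k\delta_kY_{k+1}\delta_k)\lesssim\ea_k$. Multiply \eqref{eq} by $Y_k$, take the trace and use \eqref{Q}. For $k\in\mathcal I$ we get
\[
\ee_k\le b_k(\Theta_{k+1}-\Theta_k)-c_k(\Theta_k-\Theta_{k-1})+CB(\ea_k+\ea_{k-1})+\|r_k\|_1 .
\]
After summation against $w_k$, the terms containing $\Theta$ become $\sum_k\omega_k(\Theta_{k+1}-\Theta_k)$, where
\[
\omega_k=w_k(b_k-c_{k+1})-(w_{k+1}-w_k)c_{k+1}.
\]
This sequence is supported in $\mathcal I$, and $|\omega_{k+1}-\omega_k|\lesssim1+B/N^2\lesssim1$. A further summation by parts bounds these terms by $CN\|f\|_1$. With \eqref{shift} and Lemma \ref{smooth} (iv), we conclude that
\begin{equation}\label{space}
\EE\lesssim B\EA+N\|f\|_1 .
\end{equation}

\emph{Step 3: radial energy.} We test \eqref{eq} against
\[
Z_k=Y_{k-1}-Y_{k+1}=Y_{k-1}(2\delta_k-\eta_k)Y_{k+1}.
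\]
By \eqref{harn}, $\|Z_k\|_\infty\lesssim\eps$. Therefore
\begin{equation}\label{t1}
\sum_kw_k|\varphi(Z_kr_k)|\lesssim\eps N\|f\|_1 .
\end{equation}

The norm of the inner product $\varphi(Y_{k-1}y^*Y_{k+1}z)$ is comparable to $\|\cdot\|_{(k)}$, and $-\sigma v_k\simeq N$ whenever $w_k\ne0$. Expanding and applying Young's inequality, we find for such $k$ that
\[
-\sigma\varphi\big(Z_k(v_k\delta_k+c_k\eta_k)\big)\ge cN\ea_k-C\frac{B^2}N\|\eta_k\|_{(k)}^2 .
\]
By \eqref{bern} and the relation $\eps B=\kappa N$,
\begin{equation}\label{t2}
-\sigma\sum_kw_k\varphi\big(Z_k(v_k\delta_k+c_k\eta_k)\big)\ge cN\EA-C\kappa^2N(\EA+\eps\|f\|_1).
\end{equation}

For the term containing $\LL$, use \eqref{Q} and shift the index:
\begin{align*}
\sum_kw_k\varphi(Z_k\LL x_k)={}&\sum_kw_k(Q_{k+1}-Q_k)(x_k,x_{k+1})\\
&+\sum_k(w_{k+1}-w_k)\varphi(Y_k\LL x_{k+1}).
\end{align*}
Here $Q_{k+1}(x_{k+1},x_k)=Q_{k+1}(x_k,x_{k+1})$ because this number is real. The second sum is $O(\eps N\|f\|_1)$, by Lemma \ref{smooth} (iv) and $|w_{k+1}-w_k|\lesssim1/N$.

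By \eqref{harn}, $-C\eps Q_k\le Q_{k+1}-Q_k\le C\eps Q_k$ as Hermitian forms. It follows that
\[
|(Q_{k+1}-Q_k)(x_k,x_{k+1})|\lesssim\eps(\ee_k+\ee_{k+1}).
\]
Since $\ee_k\le\|\LL x_k\|_1$, Lemma \ref{smooth} (iv) also gives $\sum_kw_k\ee_{k+1}\le\EE+C\eps N\|f\|_1$. Together with \eqref{space}, this yields
\begin{equation}\label{t3}
\Big|\sum_kw_k\varphi(Z_k\LL x_k)\Big|\lesssim\eps\EE+\eps N\|f\|_1\lesssim\kappa N\EA+\eps N\|f\|_1 .
\end{equation}

Combining \eqref{eq} with \eqref{t1}--\eqref{t3}, we obtain
\[
cN\EA\le C\kappa N\EA+C\eps N\|f\|_1 .
\]
The quantity $\EA$ is finite, so for small $\kappa$ we get $\EA\lesssim\eps\|f\|_1$. Then \eqref{space} gives $\EE\lesssim N\|f\|_1$.
\end{proof}

From now on $\kappa$ is fixed.

\subsection{Long increments}
We next estimate increments of the bounded elements $h_k=1-Y_k=x_k(1+x_k)^{-1}$. The argument follows the time-translation estimate of Alt and Luckhaus \cite{AL} for parabolic equations.

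\begin{prop}\label{incr}
For every integer $s$ with $1/\eps\le s\le4N$,
\[
\sum_{k:\ k-1,\,k+s\in\mathcal J}\|h_{k+s}-h_k\|_2^2\lesssim s\|f\|_1 .
\]
\end{prop}

\begin{proof}
Put $\dot h_j=h_{j+1}-h_j=Y_j\delta_jY_{j+1}$. Since $0\le Y_j\le1$,
\begin{equation}\label{hen}
\|\dot h_j\|_2^2\lesssim\ea_j,\qquad\varphi(h_j\LL h_j)\le\ee_j .
\end{equation}
For positive $x,x'$, let $Y=(1+x)^{-1}$ and $Y'=(1+x')^{-1}$. Then
\[
Y-Y'=Y(x'-x)Y-Y(x'-x)Y'(x'-x)Y .
\]
The subtracted term is positive, and its trace is at most $\varphi(Y(x'-x)Y'(x'-x))$. Apply this with $x=x_j$ and with $x'=x_{j\pm1}$ or $x'=x_j^u$. It shows that
\[
\tilde r_j:=v_j\dot h_j+c_j(\dot h_j-\dot h_{j-1})+\LL h_j
\]
satisfies $\|\tilde r_j-Y_jr_jY_j\|_1\lesssim B(\ea_j+\ea_{j-1})+\ee_j$ for $j\in\mathcal I$. By Proposition \ref{energy} and Lemma \ref{smooth} (iv),
\begin{equation}\label{rt}
\sum_{j:\ j-1,\,j\in\mathcal J}\|\tilde r_j\|_1\lesssim N\|f\|_1 .
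\end{equation}

Let $g_j=c_j/v_j$. On $\mathcal J$ we have $|g_j|\lesssim1/\eps$ and $|g_{j+1}-g_j|\lesssim1/(\eps N)$. Divide the definition of $\tilde r_j$ by $v_j$ and sum over $k\le j<k+s$. This gives
\begin{equation}\label{z}
z_k:=h_{k+s}-h_k=\sum_{j=k}^{k+s-1}\frac{\tilde r_j-\LL h_j}{v_j}-z_k',
\end{equation}
where
\[
z_k'=g_{k+s-1}\dot h_{k+s-1}-g_k\dot h_{k-1}-\sum_{j=k}^{k+s-2}(g_{j+1}-g_j)\dot h_j .
\]
All sums over $k$ below have the range given in the statement. By \eqref{hen} and the Cauchy--Schwarz inequality,
\[
\sum_k\|z_k'\|_2^2\lesssim\frac{1+s^2/N^2}{\eps^2}\sum_{j\in\mathcal J}\ea_j\lesssim\frac{\|f\|_1}\eps\le s\|f\|_1 .
\]
Now pair \eqref{z} with $z_k$. We have $\|z_k\|_\infty\le1$. Also $|\varphi(z_k\LL h_j)|\lesssim\ee_j+\ee_k+\ee_{k+s}$, by \eqref{hen} and the Cauchy--Schwarz inequality for the form \eqref{dir}. Hence
\[
\|z_k\|_2^2\lesssim\frac1N\sum_{j=k}^{k+s-1}\big(\|\tilde r_j\|_1+\ee_j+\ee_k+\ee_{k+s}\big)+\|z_k'\|_2^2 .
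\]
Summing over $k$ and using \eqref{rt} and Proposition \ref{energy} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{weak}}

We pass from Proposition \ref{incr} to a weak bound by the Rademacher--Menshov argument. For operators, a bound on $eh_ke$ does not control $ex_ke$. For this reason we truncate at several heights at once.

\begin{prop}\label{block}
Assume \eqref{par}, let $\tau$ be finite, and let $f\in\n$ be positive. There is a projection $e\in\n$ with $\varphi(1-e)\lesssim\log^3(\eps N)\|f\|_1$ such that
\[
\|ex_ke\|_\infty\lesssim1\qquad\text{whenever }N\le|k-k_*|\le2N .
\]
\end{prop}

\begin{proof}
It suffices to treat one sign $\sigma$ of $k-k_*$. Let $\ell=\lceil1/\eps\rceil$, and choose $n$ with $2N\le2^n\ell<4N$. Then $1\le n\lesssim\log(\eps N)$. For an integer $k_0$ with $N/2\le\sigma(k_0-k_*)\le N$, consider the grid
\[
k_i=k_0+\sigma i\ell,\qquad0\le i\le2^n .
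\]
The grid points and their neighbours lie in $\mathcal J$. For $\lambda\in\{1,2,4,\dots,2^{n-1}\}$, put $h^\lambda(i)=x_{k_i}(\lambda+x_{k_i})^{-1}$ and
\[
a_\lambda=h^\lambda(0)^2+\sum_{l=0}^n\ \sum_{0\le i<2^{n-l}}\big(h^\lambda((i+1)2^l)-h^\lambda(i2^l)\big)^2,
\qquad a=\sum_\lambda\lambda a_\lambda .
\]

We have $\lambda\|h^\lambda(0)\|_2^2\le\|x_{k_0}\|_1\lesssim\|f\|_1$. Apply Proposition \ref{incr} to $f/\lambda$ with $s=2^l\ell$. For fixed $l$ and $i$, the traces of the corresponding term of $a_\lambda$ have sum $\lesssim s\|f\|_1/\lambda$ over all $k_0$. There are at most $4N/s$ values of $i$ and at least $N/3$ values of $k_0$. By averaging, we can therefore fix $k_0$ so that
\[
\|a\|_1\lesssim n^2\|f\|_1 .
\]

By the binary expansion of $i$, each $h^\lambda(i)$ is a sum of at most $n+2$ of the self-adjoint elements whose squares make up $a_\lambda$. Operator convexity of the square gives $h^\lambda(i)^2\le(n+2)a_\lambda$. For $0\le y\le2^n$ we have
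\[
y\le1+8\sum_\lambda\lambda\Big(\frac y{\lambda+y}\Big)^2 ,
\]
since for $y\ge1$ one of the heights satisfies $\lambda\le y\le2\lambda$. Let $e_i=1_{[0,2^n]}(x_{k_i})$. By functional calculus,
\[
e_ix_{k_i}\le1+8(n+2)a .
\]
Define
\[
e=1_{[0,1]}\big(8(n+2)a\big)\wedge\bigwedge_{i=0}^{2^n}e_i .
\]
Then $\|ex_{k_i}e\|_\infty\le2$ for all $i$. Chebyshev's inequality gives
\[
\varphi(1-e)\le8(n+2)\|a\|_1+2^{-n}\sum_i\|x_{k_i}\|_1\lesssim n^3\|f\|_1 .
\]
Every $k$ with $N\le\sigma(k-k_*)\le2N$ is within distance $\ell$ of some $k_i$, and then $x_k\le Cx_{k_i}$ by Lemma \ref{smooth} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Put $N_0=50\kappa^{-1}\sqrt{D+1}$. Condition \eqref{par} holds for every $N\ge N_0$. For positive $f$ and $0\le k\le d$, we have $T_kf\le C\eps^{-1}x_k$. By Proposition \ref{block}, homogeneity and Remark \ref{red}, the means $T_k$ with $N\le|k-k_*|\le2N$ have weak bound
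\[
C\eps^{-1}\log^3(\eps N)\lesssim\Big(1+\frac DN\Big)\log^3(\eps N).
\]
We use this for the values $N=2^iN_0\le d$, $i\ge0$, for which $\eps N\le\min\{d,C4^i\}$. The remaining radii satisfy $|k-k_*|<N_0$, and there are at most $2N_0+1$ of them. So the full family has weak bound at most a constant times
\[
N_0+\sqrt D\sum_{i\ge0}2^{-i}(1+i)^3+\log^4(d+1)\lesssim\sqrt{\frac dm}+\log^4(d+1).
\]

For the lower bound, let $\M=\C$, $f=1_{\{0\}}$ and $n_k=\binom dk m^k$. At every point $s$,
\[
\max_kT_kf(s)=\frac1{n_{|s|}}\ge\frac1{\max_kn_k}.
\]
Thus any weak bound is at least $(m+1)^d/\max_kn_k$. This is the reciprocal of the largest atom of the binomial law with parameters $d$ and $t=1/(m+1)$. The characteristic function of that law has modulus at most $e^{-dt\theta^2/10}$ on $[-\pi,\pi]$, as in \eqref{gauss}. By Fourier inversion, every atom is $\lesssim(dt)^{-1/2}\simeq\sqrt{m/d}$.
\end{proof}

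\section{Applications}

\subsection{Hamming balls}
Let $A_kf(s)$ be the average of $f(s-u)$ over $|u|\le k$. Each $A_k$ is a convex combination of the $T_j$, so Theorem \ref{strong} (i) holds for $(A_k)$. At $p=1$ the term $\sqrt{d/m}$ disappears.

\begin{cor}
For all $m,d\ge1$, all $\M$ and all $f\in L_1(\n)$,
\[
\|(A_kf)_{0\le k\le d}\|_{\Lambda_{1,\infty}(\n;\ell_\infty)}\le C\log^4(d+1)\|f\|_1 .
\]
\end{cor}

\begin{proof}
We keep the notation of Section 6 and make the reductions of Remark \ref{red}. Suppose that $N\ge N_0$ and $N\le k_*-k\le2N$. For $1\le j\le k$, the quantity
\[
1-\frac{n_{j-1}}{n_j}=\frac{v_j+1}{b_j+1}
\]
is $\gtrsim\eps$, and it is $\lesssim\eps$ if also $j\ge k-N$. The first fact gives $n_j\le e^{-c\eps(k-j)}n_k$. If $k\ge N$, the second gives $\sum_{j\le k}n_j\gtrsim n_k/\eps$. If $k<N$, then $D\le k_*\le3N$ and $\eps\simeq1$, so this last inequality is trivial.

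It follows that $A_kf\le Cx_k$. By Proposition \ref{block}, the radii $k\le k_*-N_0$ contribute $C\log^4(d+1)$ in total.

Now let $k>k_*-N_0$. The weight of a uniform point is binomial, with mean $k_*$ and variance in $[D/2,D]$. If $D$ exceeds a suitable absolute constant, the Berry--Esseen theorem shows that all these balls have measure at least $c$. Then $A_kf\le CA_df$. Otherwise there are only $O(1)$ such radii. In both cases they contribute $O(1)$.
\end{proof}

\subsection{Automorphism actions}
Let $\alpha$ be an action of $\Z_{m+1}^d$ on $\M$ by $\tau$-preserving automorphisms, and let $M_kx$ be the average of $\alpha_ux$ over $|u|=k$. Transference, used as in \cite[Section 5]{GX}, improves the constant in the maximal inequality for these means proved there, and adds an endpoint estimate.

\begin{cor}
With an absolute constant $C$, and for $1<p<\infty$,
\begin{align*}
\|(M_kx)_k\|_{L_p(\M;\ell_\infty)}&\le C\Big(\frac p{p-1}\Big)^2\|x\|_p,\\
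\|(M_kx)_k\|_{\Lambda_{1,\infty}(\M;\ell_\infty)}&\le C\Big(\sqrt{\frac dm}+\log^4(d+1)\Big)\|x\|_1 .
\end{align*}
\end{cor}

\begin{proof}
We may assume $x\ge0$. The function $f(s)=\alpha_{-s}x$ has the same norms as $x$, and $T_kf(s)=\alpha_{-s}M_kx$. If $a$ dominates all $T_kf$, choose $s$ with $\|a(s)\|_p\le\|a\|_p$. Then $\alpha_s(a(s))$ dominates all $M_kx$. Likewise, given a projection $e$ from Theorem \ref{weak}, choose $s$ with $\tau(1-e(s))\le\varphi(1-e)$ and use $\alpha_s(e(s))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H. W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{CHMNW} V. Ciccone, M. Hormozi, J. Madrid, J. Niksi\'nski and B. Wr\'obel, \emph{On $L^p$ norms of maximal operators}, arXiv:2610.10247.

\bibitem{GX} L. Gao and B. Xu, \emph{Dimension-free maximal inequalities for noncommutative spherical means over cyclic groups}, arXiv:2511.13449.

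\bibitem{GKK} J. Greenblatt, A. Kolla and B. Krause, \emph{Dimension-free $L^p$-maximal inequalities in $\Z_{m+1}^N$}, arXiv:1406.7229.

\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. 362 (2010), 2125--2165.

\bibitem{HKS} A. W. Harrow, A. Kolla and L. J. Schulman, \emph{Dimension-free $L_2$ maximal inequality for spherical means in the hypercube}, Theory Comput. 10 (2014), 55--75.

\bibitem{J} M. Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. 549 (2002), 149--190.

\bibitem{JX05} M. Junge and Q. Xu, \emph{On the best constants in some non-commutative martingale inequalities}, Bull. London Math. Soc. 37 (2005), 243--253.

\bibitem{JX} M. Junge and Q. Xu, \emph{Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. 20 (2007), 385--439.

\bibitem{K} B. Krause, \emph{Dimension-free maximal inequalities for spherical means in the hypercube}, arXiv:1309.4466.

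\bibitem{Kr} C. Kriegler, \emph{Analyticity angle for non-commutative diffusion semigroups}, J. London Math. Soc. 83 (2011), 168--186.

\bibitem{LP} V. A. Liskevich and M. A. Perelmuter, \emph{Analyticity of submarkovian semigroups}, Proc. Amer. Math. Soc. 123 (1995), 1097--1104.

\bibitem{SpSt} D. Spector and C. B. Stockdale, \emph{The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, arXiv:2609.05377.

\bibitem{SS} E. M. Stein and J.-O. Str\"omberg, \emph{Behavior of maximal functions in $\R^n$ for large $n$}, Ark. Mat. 21 (1983), 259--269.

\bibitem{WYZZZ} Z. Wang, J. Yu, F. Zhang, X. Zhang and S. Zhao, \emph{The Lebesgue differentiation theorem in infinite dimensions}, arXiv:2612.15441.

\end{thebibliography}
\end{document}
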